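\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{que}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\UM}{UM}
\newcommand{\kk}{\Bbbk}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
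\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\hR}{\widehat{R}}

\begin{document}

\title[Connected Hopf algebras that are iterated Ore extensions]{Which connected Hopf algebras are iterated Hopf Ore extensions of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over a field of characteristic zero, we determine when a connected Hopf algebra of finite Gelfand--Kirillov dimension is an iterated Hopf Ore extension of the enveloping algebra of its primitive part, or of any given Hopf subalgebra. The criterion involves the Drinfeld double of a Lie bialgebra obtained by Etingof--Kazhdan dequantization. Over an algebraically closed field, it implies that a question of Li and Zhou has a positive answer in dimension at most $7$. In every dimension at least $8$ we construct a noncocommutative connected Hopf algebra that is not an Ore extension of any Hopf subalgebra. The exact bounds are found over every field of characteristic zero. We also give negative answers to a question of Hu and Wu on crossed products and to a question of Yu and Zhou on extensions.
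\end{abstract}

\maketitle

\section{Introduction}

Over a field $\kk$ of characteristic zero, a connected cocommutative Hopf algebra $H$ is the enveloping algebra of its Lie algebra $P(H)$ of primitive elements. Without cocommutativity, $U(P(H))$ is only a Hopf subalgebra, and one would like to know how the rest of $H$ is built on it. The simplest possibility is that $H$ arises by adjoining one variable at a time, that is, as an iterated Hopf Ore extension (IHOE) in the sense of \cite{BOZZ}. Li and Zhou proved this for connected graded Hopf algebras of finite GK-dimension, and asked the following \cite[Question C]{LZ}.

\begin{que}\label{queLZ}
Must a connected Hopf algebra $H$ of finite GK-dimension be an IHOE of $U(P(H))$?
\end{que}

Hu and Wu \cite[Theorem 1.2]{HW} showed that the answer is no. Their smallest counter-example, the umbrella Hopf algebra $\UM(2,2)$, has GK-dimension $8$. They also found counter-examples, of GK-dimension at least $19$, that are not Ore extensions of any Hopf subalgebra. In the positive direction the following is known over an algebraically closed field.
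\begin{itemize}
\item In GK-dimension at most $4$, the classifications in \cite{Zh,WZZ} show that $H$ is an IHOE both of $\kk$ and of $U(P(H))$.
\item According to \cite[Introduction]{YZ}, Hu's thesis \cite{Hu} shows that $H$ is an IHOE of $\kk$ in GK-dimension at most $6$.
\item An enveloping algebra is an IHOE of $\kk$ exactly when all simple factors of a Levi subalgebra are $\fsl_2$ \cite{BOZZ}.
\item Yu and Zhou \cite{YZ} show that IHOEs of $\kk$ are closed under Hopf subalgebras and quotients. They also give a criterion for an IHOE of $\kk$ to be an IHOE of its primitive part.
\end{itemize}

In this paper we characterize the Hopf algebras for which Question \ref{queLZ} has a positive answer, and we find all the dimensions in which it fails. We first deduce from the Etingof--Kazhdan theorem \cite{EK} that connected Hopf algebras of finite GK-dimension are equivalent to finite-dimensional Lie bialgebras $\fg$ whose dual Lie algebra $\fg^*$ is nilpotent. Write $Q(\fg)$ for the Hopf algebra corresponding to $\fg$. Its primitive part is the kernel $\fp$ of the cobracket, and its Hopf subalgebras correspond to the Lie subalgebras of the Drinfeld double $\fd=\fg\oplus\fg^*$ that contain $\fg^*$. Let $\fl_{\sss}$ denote the quotient of a Lie algebra $\fl$ by its solvable radical.

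\begin{theorem}[Theorem \ref{thmEquiv} and Corollary \ref{corCriterion}]\label{thmA}
Let $H$ be a connected Hopf algebra of finite GK-dimension, and write $H\cong Q(\fg)$.
\begin{enumerate}
\item $H$ is an IHOE of $U(P(H))$ if and only if
\begin{itemize}
\item[(a)] the $\fp$-module $\fg/\fp$ is triangularizable, and
\item[(b)] $\fd_{\sss}\cong\fp_{\sss}\times\fsl_2(\kk)^m$ for some $m\geqslant0$.
\end{itemize}
\item $H$ is an IHOE of $\kk$ if and only if $\fd_{\sss}\cong\fsl_2(\kk)^m$ for some $m\geqslant 0$.
\item $H$ is an Ore extension of some Hopf subalgebra if and only if $\fd$ has a quotient isomorphic to $\fsl_2(\kk)$ or $\fg^*+[\fd,\fd]\neq\fd$.
\end{enumerate}
\end{theorem}

Theorem \ref{thmCriterion} gives the criterion for an arbitrary Hopf subalgebra. The algebra $\UM(2,2)$ violates (a). Condition (b) is a second, independent obstruction, which can occur even when $P(H)$ is abelian (Remark \ref{remIndependent}).

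The functor $Q$ depends on the choice of an associator and is not given by closed formulas. Its consequences below do not refer to it. Put
\[
(\nu,\nu')=\begin{cases}
(6,6)&\text{if $\kk$ has a quadratic extension,}\\
(7,8)&\text{if $\kk$ has a cubic extension but no quadratic one,}\\
(8,8)&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Theorem \ref{thmBounds}]\label{thmB}
Let $n$ be a non-negative integer.
\begin{enumerate}
\item Question \ref{queLZ} has a counter-example of GK-dimension $n$ if and only if $n\geqslant\nu$.
\item There is a noncocommutative connected Hopf algebra of GK-dimension $n$ that is not an Ore extension of any Hopf subalgebra if and only if $n\geqslant\nu'$.
\item If $\kk$ has no quadratic extension, every connected Hopf algebra of GK-dimension at most $7$ is an IHOE of $\kk$.
\end{enumerate}
\end{theorem}

Thus, over an algebraically closed field, the dimension $8$ in \cite{HW} is the least possible. The dimension $19$ drops to $8$, which is also the least possible. Over $\mathbb{Q}$ or $\mathbb{R}$ both numbers drop to $6$. The examples for (2) are explicit Drinfeld twists of enveloping algebras.

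As a substitute for Question \ref{queLZ}, Hu and Wu asked whether every connected Hopf algebra is an iterated crossed product of enveloping algebras \cite[\S5.2]{HW}. In Section \ref{secCrossed} we settle this too.

\begin{theorem}[Theorem \ref{thmCrossed}]
Every connected Hopf algebra of GK-dimension $n$ is an iterated crossed product of enveloping algebras if and only if $n\leqslant5$.
\end{theorem}

Finally, Example \ref{exExtension} shows that an extension of one IHOE of $\kk$ by another need not be an IHOE of $\kk$. This answers \cite[Question 1.2]{YZ}.

\section{Preliminaries}

The field $\kk$ has characteristic $0$ and is otherwise arbitrary. Lie algebras and Lie bialgebras over $\kk$ are finite-dimensional. We write $x\wedge y=x\otimes y-y\otimes x$, and $S(V)$ is the symmetric algebra of $V$. A module is \emph{triangularizable} if its composition factors are one-dimensional. Our reference for Hopf algebras is \cite{Mo}.

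\subsection{Connected Hopf algebras}
Let $H$ be a Hopf algebra with augmentation ideal $H^+$ and coradical filtration $\{F_mH\}$. It is \emph{connected} if $F_0H=\kk$.

\begin{definition}
$H$ is a \emph{Hopf Ore extension} (HOE) of a Hopf subalgebra $K$ if $H=K[z;\sigma,\partial]$ as an algebra, with $\sigma$ an automorphism of $K$. It is an \emph{IHOE} of $K$ if there is a chain of Hopf subalgebras $K=H_0\subset\dots\subset H_m=H$, $m\geqslant0$, in which each term is an HOE of the preceding one.
\end{definition}

\begin{theorem}[{\cite[Theorem 6.9]{Zh}}]\label{thmZhuang}
Let $H$ be a connected Hopf algebra of finite GK-dimension $n$. Then $\gr^FH$ is a polynomial algebra in $n$ homogeneous variables, and $H$ is a noetherian domain of global dimension $n$.
\end{theorem}

See \cite[Remarks 3.8 and 3.9]{ZSL} for the case where $\kk$ is not algebraically closed.

We shall use other filtrations as well. A filtration of a vector space $W$ means an exhaustive chain $E_0W\subseteq E_1W\subseteq\cdots$ of finite-dimensional subspaces, with $E_iW=0$ for $i<0$. The \emph{degree} of $w\neq0$ is the least $i$ with $w\in E_iW$. Subspaces, quotients, tensor products and symmetric algebras carry the induced filtrations. A linear map \emph{lowers degree by $j$} if it sends $E_i$ into $E_{i-j}$ for all $i$.

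\begin{definition}
A filtration of a bialgebra $H$ is \emph{admissible} if it is an algebra and coalgebra filtration, $E_0H=\kk$, and $\gr H=S(V)$ for a finite-dimensional graded space $V$ of primitive elements.
\end{definition}

Such a bialgebra is a connected Hopf algebra \cite[5.3.4, 5.2.10]{Mo} of GK-dimension $\dim V$. Its antipode preserves the filtration, by induction on the degree.

\begin{lemma}\label{lemAdmH}
Every connected Hopf algebra $H$ of finite GK-dimension has an admissible filtration.
\end{lemma}
\begin{proof}
Lift homogeneous polynomial generators of $\gr^FH$, of degrees $w_1,\dots,w_n$, to elements $z_1,\dots,z_n\in H^+$. The monomials $z_1^{d_1}\cdots z_n^{d_n}$ with $\sum d_iw_i\leqslant m$ form a basis of $F_mH$. Let $E_jH$ be spanned by those with $\sum d_i(2w_i-1)\leqslant j$. Then $F_mH\cap H^+\subseteq E_{2m-1}H$.

The commutator $[z_i,z_j]$ lies in $F_{w_i+w_j-1}H\cap H^+$, so its degree is less than $(2w_i-1)+(2w_j-1)$. Reordering monomials shows that $E$ is an algebra filtration and that $\gr H$ is the polynomial algebra on the symbols of the $z_i$. Moreover
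\[
\Delta z_i-z_i\otimes1-1\otimes z_i\in\sum_{a+b=w_i}(F_aH\cap H^+)\otimes(F_bH\cap H^+)
\]
has degree at most $2w_i-2$. So $E$ is a coalgebra filtration and the symbols are primitive.
\end{proof}

\subsection{Conilpotent Lie bialgebras}
A Lie bialgebra is a Lie algebra $\fg$ with a map $\delta:\fg\to\Lambda^2\fg$ whose transpose is a Lie bracket on $\fg^*$ and which satisfies
\begin{equation}\label{eqCocycle}
\delta[x,y]=x\cdot\delta(y)-y\cdot\delta(x).
\end{equation}
We call $\fg$ \emph{cocommutative} if $\delta=0$, and \emph{conilpotent} if the Lie algebra $\fg^*$ is nilpotent. By \eqref{eqCocycle}, $\fp:=\ker\delta$ is a Lie subalgebra and $\delta$ is $\fp$-linear.

Let $\fg^*=C^1\supseteq C^2\supseteq\cdots$ be the lower central series, and let $\fg_m\subseteq\fg$ be the annihilator of $C^{m+1}$. Thus $\fg_0=0$ and $\fg_1=\fp$. If $\fg$ is conilpotent, the $\fg_m$ increase strictly until they reach $\fg$.

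A filtration of $\fg$ is \emph{admissible} if $E_0\fg=0$ and both the bracket and the cobracket lower degree by $1$.

\begin{lemma}\label{lemConil}
Let $\fg$ be a Lie bialgebra.
\begin{enumerate}
\item $[\fg_i,\fg_j]\subseteq\fg_{i+j-1}$ for $i,j\geqslant1$.
\item The $\fp$-module $\fg_m/\fg_{m-1}$ embeds in $\fp^{\otimes m}$, and $\delta$ embeds $\fg_2/\fp$ in $\Lambda^2\fp$.
\item $\fg$ is conilpotent if and only if it has an admissible filtration. In that case one such filtration, called \emph{standard}, gives $\fg_m\setminus\fg_{m-1}$ the degree $2m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $[C^a,C^b]\subseteq C^{a+b}$ and $[C^1,C^m]=C^{m+1}$, we have
\begin{equation}\label{eqLevel}
x\in\fg_m\iff\delta(x)\in\sum_{a+b=m}\fg_a\otimes\fg_b .
\end{equation}
Now (1) follows from \eqref{eqCocycle} by induction on $i+j$. The Lie algebra $\fp$ acts on $\fg^*$ by derivations, and iterated brackets give a surjection $(C^1/C^2)^{\otimes m}\to C^m/C^{m+1}$. Dualizing and using \eqref{eqLevel} gives (2).

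If $\fg$ is conilpotent, the standard filtration is admissible by (1) and \eqref{eqLevel}. Conversely, an admissible filtration satisfies $\delta(E_i\fg)\subseteq E_{i-1}\fg\otimes E_{i-1}\fg$, so $\fg^*$ is nilpotent.
\end{proof}

The \emph{double} of $\fg$ is the Lie algebra $\fd=\fg\oplus\fg^*$ in which $\fg$ and $\fg^*$ are subalgebras, isotropic for the natural symmetric form, and this form is invariant. Conversely, let a Lie algebra with a nondegenerate invariant symmetric form be the direct sum of two isotropic subalgebras. Then it is the double of either one \cite{Dr}. The $\fg^*$-module $\fd/\fg^*$ is the coadjoint module $\fg$, on which $\xi$ acts, up to sign, by $(\xi\otimes\id)\delta$. This has the following consequences.

\begin{lemma}\label{lemDouble}
The map $\fk\mapsto\fk\oplus\fg^*$ is a bijection from the Lie sub-bialgebras of $\fg$ to the Lie subalgebras of $\fd$ containing $\fg^*$. The subalgebra $\fg^*$ is an ideal of $\fp\oplus\fg^*$. If $\fg$ is conilpotent, then $\fg^*$ acts nilpotently on $\fd$.
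\end{lemma}
\begin{proof}
A subspace containing $\fg^*$ has the form $\fk\oplus\fg^*$ with $\fk\subseteq\fg$. It is a subalgebra exactly when $[\fk,\fk]\subseteq\fk$ and $\delta(\fk)\subseteq(\fg\otimes\fk)\cap\Lambda^2\fg=\Lambda^2\fk$. The image of $\fp$ in $\fd/\fg^*$ is killed by $\fg^*$. Finally, a nilpotent $\fg^*$ acts nilpotently on its adjoint and coadjoint modules.
\end{proof}

\section{Connected Hopf algebras and Lie bialgebras}

In this section we remove the formal parameter from the Etingof--Kazhdan equivalence. The passage from filtered Hopf algebras to quantum groups through Rees modules is a known device; see for instance \cite{Ga}. We have not found Theorem \ref{thmEquiv} in the literature, so we give its proof in full.

Let $\mathsf{LBA}_\hbar$ be the category of topologically free Lie bialgebras over $\kk[[\hbar]]$ whose cobracket vanishes modulo $\hbar$. Let $\mathsf{QUE}$ be the category of topologically free topological Hopf algebras over $\kk[[\hbar]]$ whose reduction modulo $\hbar$ is an enveloping algebra. A \emph{universal operation of weight $j$} is a finite rational linear combination of composites of tensor products of permutations, brackets and cobrackets, each composite containing exactly $j$ cobrackets. Symmetric powers are regarded as direct summands of tensor powers.

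\begin{theorem}[{\cite[Theorems 1.2(i) and 2.1]{EK}; see also \cite[Theorem 4.1]{EE}}]\label{thmEK}
There are maps $m_j:S\otimes S\to S$ and $\Delta_j:S\to S\otimes S$, $j\geqslant0$, given on each $S^p\otimes S^q$, respectively $S^p$, by universal operations of weight $j$, with the following properties.
\begin{enumerate}
\item $m_0$ and $\Delta_0$ are the product and coproduct of the enveloping algebra, identified with the symmetric algebra by symmetrization.
\item For $\ff\in\mathsf{LBA}_\hbar$, the sums $\sum m_j$ and $\sum\Delta_j$, with the usual unit and counit, make the $\hbar$-adic completion of $S(\ff)$ an object $U_\hbar(\ff)$ of $\mathsf{QUE}$.
\item The functor $\ff\mapsto U_\hbar(\ff)$, $f\mapsto S(f)$, is an equivalence $\mathsf{LBA}_\hbar\to\mathsf{QUE}$.
\end{enumerate}
\end{theorem}

We fix such operations once and for all. For a filtered space $W$, let
\[
R(W)=\bigoplus_{i\geqslant0}(E_iW)\hbar^i\subseteq W[\hbar],
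\]
and let $\hR(W)\subseteq W[[\hbar]]$ be its $\hbar$-adic completion. The graded $\kk[\hbar]$-module $R(W)$ is free. It specializes to $\gr W$ at $\hbar=0$ and to $W$ at $\hbar=1$. The functor $R$ commutes with tensor products and symmetric algebras. Let $\theta$ be the automorphism of $\hR(W)$ induced by $\hbar\mapsto2\hbar$. The sum of its eigenspaces is $R(W)$.

\begin{lemma}\label{lemQ}
Let $\fg$ be a conilpotent Lie bialgebra. The sums $\sum m_j$ and $\sum\Delta_j$ are finite on each element, and they make $S(\fg)$ a connected Hopf algebra $Q(\fg)$ of GK-dimension $\dim\fg$. Every admissible filtration of $\fg$ induces an admissible filtration of $Q(\fg)$, for which
\[
\gr Q(\fg)=S(\gr\fg),\qquad\hR(Q(\fg))=U_\hbar(\hR(\fg)).
\]
If $\fg$ is cocommutative, then $Q(\fg)=U(\fg)$.
\end{lemma}
\begin{proof}
Choose an admissible filtration of $\fg$. Then $m_j$ and $\Delta_j$ lower degree by $j$, so the sums are locally finite and preserve the filtration. Their definition does not involve the filtration.

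The Lie bialgebra $\hR(\fg)$ belongs to $\mathsf{LBA}_\hbar$. The completion of its symmetric algebra is $\hR(S(\fg))$, and the operations of $U_\hbar(\hR(\fg))$ are those induced by the operations of $Q(\fg)$. Hence the bialgebra axioms hold on $R(S(\fg))$, and setting $\hbar=1$ gives them for $Q(\fg)$. Every term containing a bracket or a cobracket lowers degree, so $\gr Q(\fg)=S(\gr\fg)$ with $\gr\fg$ primitive. The last assertion is Theorem \ref{thmEK}(1).
\end{proof}

\begin{theorem}\label{thmEquiv}
The functor $\fg\mapsto Q(\fg)$, $f\mapsto S(f)$, is an equivalence from the category of finite-dimensional conilpotent Lie bialgebras to the category of connected Hopf algebras of finite GK-dimension.
\end{theorem}
\begin{proof}
The functor is clearly faithful.

\emph{It is full.} Let $\phi:Q(\fk)\to Q(\fg)$ be a Hopf algebra map. Choose admissible filtrations on $\fk$ and $\fg$, and a basis $\{x_i\}$ of $\fk$ lifting a homogeneous basis of $\gr\fk$. Multiplying all degrees in $\fk$ by a positive integer gives another admissible filtration. So we may assume that $\deg\phi(x_i)\leqslant\deg x_i$ for all $i$. The space $E_jQ(\fk)$ is spanned by the products of the $x_i$ of total degree at most $j$, and therefore $\phi$ is filtered. By Theorem \ref{thmEK}(3), $\hR(\phi)=S(f)$ for a morphism $f:\hR(\fk)\to\hR(\fg)$. In particular $\hR(\phi)$ sends $\hR(\fk)$ into $\fg[[\hbar]]$. Hence $\phi(\fk)\subseteq\fg$ and $f=\hR(\phi|_\fk)$. It follows that $\phi|_\fk$ is a morphism of Lie bialgebras and $\phi=S(\phi|_\fk)$.

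\emph{It is essentially surjective.} Give $H$ an admissible filtration, with $\gr H=S(V)$. Then $\hR(H)\in\mathsf{QUE}$, so we may identify $\hR(H)$ with $U_\hbar(\ff)$ for some $\ff\in\mathsf{LBA}_\hbar$. Here $\ff=S^1(\ff)$ is a direct summand of $\hR(H)$. Reducing modulo $\hbar$ and taking primitive elements shows that $\ff/\hbar\ff=V$, an abelian Lie algebra.

Let $\ff'$ be $\ff$ with $\hbar$ acting as $2\hbar$. The universal operations do not involve $\hbar$, so $U_\hbar(\ff')$ is $U_\hbar(\ff)$ with $\hbar$ acting as $2\hbar$. Thus $\theta$ is a morphism $U_\hbar(\ff)\to U_\hbar(\ff')$ in $\mathsf{QUE}$. By Theorem \ref{thmEK}(3), $\theta$ preserves $\ff$, commutes with its bracket and cobracket, and equals $S(\theta|_\ff)$.

For each $m$, the image of $\ff$ in $R(H)/\hbar^mR(H)$ is $\theta$-stable. It is therefore graded, since $\theta$ acts by $2^i$ in degree $i$. So the homogeneous components of an element of $\ff$ lie in $\bigcap_m(\ff+\hbar^m\hR(H))=\ff$. Consequently a homogeneous basis of $V$ lifts to a $\kk[[\hbar]]$-basis $v_1,\dots,v_n$ of $\ff$ with $\theta v_i=2^{e_i}v_i$ and $e_i\geqslant1$. Compatibility with $\theta$ forces
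\[
[v_i,v_j]=\sum_lb_{ij}^l\,\hbar^{e_i+e_j-e_l}v_l,\qquad
\delta(v_l)=\sum_{i,j}c_l^{ij}\,\hbar^{e_l-e_i-e_j}v_i\otimes v_j,
\]
with $b_{ij}^l,c_l^{ij}\in\kk$. Only positive powers of $\hbar$ occur, because both operations vanish modulo $\hbar$.

Let $\fg$ be the Lie bialgebra with structure constants $b_{ij}^l,c_l^{ij}$ in a basis of elements of degrees $e_1,\dots,e_n$. This filtration is admissible, and $\hR(\fg)\cong\ff$ compatibly with $\theta$. We obtain an isomorphism $\hR(Q(\fg))\cong\hR(H)$ commuting with $\theta$. Passing to the sums of eigenspaces and setting $\hbar=1$ gives $Q(\fg)\cong H$.
\end{proof}

\begin{corollary}\label{corSub}
The Hopf subalgebras of $H=Q(\fg)$ are exactly the $Q(\fk)$, where $\fk$ is a Lie sub-bialgebra of $\fg$. Moreover $P(H)=\fp$ and $U(P(H))=Q(\fp)$.
\end{corollary}
\begin{proof}
A Hopf subalgebra is connected of finite GK-dimension. Its inclusion is therefore $S(f)$ for a morphism $f$ of Lie bialgebras, which must be injective. We have $U(\fp)=Q(\fp)\subseteq H$. Conversely, the inclusion of $U(P(H))$ comes from a morphism whose source is cocommutative, and the image of this morphism lies in $\fp$.
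\end{proof}

\section{A criterion for iterated Hopf Ore extensions}

From now on $\fg$ is a conilpotent Lie bialgebra, $\fd$ is its double and $\fp=\ker\delta$.

\begin{proposition}\label{propHOE}
Let $K=Q(\fk)\subseteq H=Q(\fg)$. Then $H$ is an HOE of $K$ if and only if $\dim\fg/\fk=1$. In that case any primitive element of $H$ outside $K$ can be taken as the variable.
\end{proposition}
\begin{proof}
An Ore extension raises global dimension by at most one \cite[Theorem 7.5.3]{MR}. So necessity follows from Theorem \ref{thmZhuang}.

Suppose $\dim\fg/\fk=1$. Give $\fg$ the standard filtration, and choose $z\in\fg\setminus\fk$ of least degree $e$. Any primitive element outside $K$ is such a choice, with $e=1$. Then $\gr H=(\gr K)[\bar z]$, so the powers of $z$ form a basis of $H$ both as a left and as a right $K$-module. Since $E_{e-1}H\subseteq K$, we have $\Delta z-z\otimes1-1\otimes z\in K\otimes K$. Thus the $K$-bimodule
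\[
M=\Delta^{-1}(K\otimes H+H\otimes K)
\]
contains $1$ and $z$.

Let $0\neq u\in M$ have symbol $\bar u=\sum_{i\leqslant d}a_i\bar z^i$, with $a_i\in\gr K$ and $a_d\neq0$. Then $\Delta\bar u\in\gr K\otimes\gr H+\gr H\otimes\gr K$. The coefficient of $\bar z^{d-1}\otimes\bar z$ in $\Delta\bar u$ is $d\,\Delta(a_d)$, so $d\leqslant1$. Induction on the degree of $u$ gives $M=K\oplus Kz=K\oplus zK$. Hence $za=\sigma(a)z+\partial(a)$ for $a\in K$, where $\sigma$ is an endomorphism of $K$ and $\partial$ is a $\sigma$-derivation. As $z$ freely generates $M/K$ on either side, $\sigma$ is bijective.
\end{proof}

A \emph{complete flag} from $\fq$ to $\fl$ is a chain of Lie subalgebras from $\fq$ to $\fl$, each of codimension $1$ in the next. We need the following classical fact, which goes back to Lie.

\begin{lemma}[{\cite[Theorem 3.1]{Am}}]\label{lemLie}
Let $\fq$ be a subalgebra of codimension $1$ of a Lie algebra $\fl$, and let $I$ be the largest ideal of $\fl$ contained in $\fq$. Then $\fl/I$ is one-dimensional, or two-dimensional and nonabelian, or isomorphic to $\fsl_2(\kk)$.
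\end{lemma}

The case $\fq=0$ of the next lemma is known; see \cite{BTV,BOZZ}.

\begin{lemma}\label{lemFlag}
There is a complete flag from $\fq$ to $\fl$ if and only if the $\fq$-module $\fl/\fq$ is triangularizable and $\fl_{\sss}\cong\fq_{\sss}\times\fsl_2(\kk)^m$ for some $m\geqslant0$.
\end{lemma}
\begin{proof}
Recall that $\fl_{\sss}\cong I_{\sss}\times(\fl/I)_{\sss}$ for every ideal $I$. A complete flag triangularizes $\fl/\fq$. By Lemma \ref{lemLie}, each step of the flag either leaves the semisimple quotient unchanged or adds one factor $\fsl_2(\kk)$. This proves necessity.

Conversely, let $I$ be the last term of the derived series of $\fq$. It is perfect, so it acts trivially on every triangularizable module on which it acts. It acts trivially on $\fl/\fq$ and on $\fq/I$, hence also on $\fl/I$. Thus $I$ is an ideal of $\fl$, with $I_{\sss}\cong\fq_{\sss}$. After factoring out $I$, we may assume that $\fq$ is solvable and $\fl_{\sss}=\fsl_2(\kk)^m$.

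Let $\pi_1,\dots,\pi_m:\fl\to\fsl_2(\kk)$ be the projections. Each $\pi_i(\fq)$ is a proper subalgebra with triangularizable quotient module, so it lies in a two-dimensional subalgebra $\fb_i$. The subalgebras $\bigcap_{i>j}\pi_i^{-1}(\fb_i)$, $0\leqslant j\leqslant m$, form a complete flag from a solvable subalgebra $\fb\supseteq\fq$ to $\fl$. Let $\fb^{(i)}$ be the derived series of $\fb$. Every $\fq$-submodule $M$ between $\fq+\fb^{(i+1)}$ and $\fq+\fb^{(i)}$ is a subalgebra, because $M=\fq+(M\cap\fb^{(i)})$. As $\fb/\fq$ is triangularizable, the chain $\{\fq+\fb^{(i)}\}$ refines to a complete flag from $\fq$ to $\fb$.
\end{proof}

\begin{theorem}\label{thmCriterion}
Let $K=Q(\fk)$ be a Hopf subalgebra of $H=Q(\fg)$, and put $\fq=\fk\oplus\fg^*\subseteq\fd$. Then $H$ is an IHOE of $K$ if and only if the $\fq$-module $\fd/\fq$ is triangularizable and $\fd_{\sss}\cong\fq_{\sss}\times\fsl_2(\kk)^m$ for some $m\geqslant0$.
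\end{theorem}
\begin{proof}
By Corollary \ref{corSub}, Proposition \ref{propHOE} and Lemma \ref{lemDouble}, $H$ is an IHOE of $K$ exactly when there is a complete flag from $\fq$ to $\fd$. Now apply Lemma \ref{lemFlag}.
\end{proof}

\begin{corollary}\label{corCriterion}
Let $H=Q(\fg)$.
\begin{enumerate}
\item $H$ is an IHOE of $U(P(H))$ if and only if
\begin{itemize}
\item[(a)] the $\fp$-module $\fg/\fp$ is triangularizable, and
\item[(b)] $\fd_{\sss}\cong\fp_{\sss}\times\fsl_2(\kk)^m$ for some $m\geqslant0$.
\end{itemize}
\item $H$ is an IHOE of $\kk$ if and only if $\fd_{\sss}\cong\fsl_2(\kk)^m$ for some $m\geqslant 0$.
\item $H$ is an HOE of some Hopf subalgebra if and only if $\fd$ has a quotient isomorphic to $\fsl_2(\kk)$ or $\fg^*+[\fd,\fd]\neq\fd$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Here $\fq=\fp\oplus\fg^*$, and $\fg^*$ is a nilpotent ideal of $\fq$ acting nilpotently on $\fd$. So $\fq_{\sss}\cong\fp_{\sss}$, and $\fg^*$ acts trivially on the composition factors of $\fd/\fq\cong\fg/\fp$.

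(2) Here $\fq=\fg^*$, and $\fd/\fq$ is triangularizable by Engel's theorem.

(3) We must decide when $\fg^*$ lies in a subalgebra of codimension $1$ of $\fd$. Suppose it does, and let $I$ be as in Lemma \ref{lemLie}. If $\dim\fd/I=1$, then $\fg^*+[\fd,\fd]\subseteq I$. If $\dim\fd/I=2$, the image of $\fg^*$ consists of $\ad$-nilpotent elements and so lies in the derived algebra of $\fd/I$. In both cases $\fg^*+[\fd,\fd]\neq\fd$. Conversely, any hyperplane containing $\fg^*+[\fd,\fd]$ is a subalgebra. If $\fd$ maps onto $\fsl_2(\kk)$, the image of $\fg^*$ consists of nilpotent elements and so lies in a two-dimensional subalgebra, whose preimage has codimension $1$.
\end{proof}

If $\kk$ is algebraically closed, Lie's theorem shows that (a) holds exactly when a Levi subalgebra of $\fp$ acts trivially on $\fg/\fp$.

\section{The dimensions of the counter-examples}

\subsection{Small dimensions}
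Let $\fR$ be the solvable radical of $\fd$. Its orthogonal $\fR^\perp$ is an ideal, isomorphic to $(\fd/\fR)^*$ as a $\fd$-module. In particular $\fR^\perp$ is a semisimple $\fd$-module and $[\fR,\fR^\perp]=0$.

\begin{lemma}\label{lemHalf}
We have $\fR^\perp\subseteq\fR$. Consequently $\dim\fd_{\sss}\leqslant\dim\fg$.
\end{lemma}
\begin{proof}
Otherwise $\fR^\perp$ contains a minimal ideal $\fs$ of $\fd$ with $\fs\cap\fR=0$, and $\fs$ is a semisimple Lie algebra. The ideal $\fs\cap\fs^\perp$ is abelian, hence zero, so $\fd=\fs\times\fs^\perp$. Let $\fu$ be the projection of $\fg^*$ to $\fs$. The orthogonal of $\fu$ in $\fs$ is $\fs\cap(\fg^*)^\perp=\fs\cap\fg^*\subseteq\fu$. Hence $2\dim\fu\geqslant\dim\fs$. But $\fu$ acts nilpotently on $\fs$, so over $\bar\kk$ it lies in the nilradical of a Borel subalgebra. This gives $2\dim\fu<\dim\fs$, a contradiction. Finally, $\dim\fd_{\sss}=\dim\fR^\perp$ and $\dim\fR^\perp+\dim\fR=2\dim\fg$.
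\end{proof}

\begin{lemma}\label{lemLevi}
If $\dim\fg\leqslant7$, then a Levi subalgebra $\fs$ of $\fp$ acts trivially on $\fg/\fp$.
\end{lemma}
\begin{proof}
We may assume that $\kk$ is algebraically closed. Suppose the action is nontrivial. Then $\dim\fg/\fp\geqslant2$, so $\dim\fp\leqslant5$. Thus $\fs\cong\fsl_2$, and the radical $\fz$ of $\fp$ has dimension at most $2$. Let $V_i$ be the simple $\fs$-module of dimension $i+1$. Put $Y=\fg_2/\fp$, a nonzero submodule of $\Lambda^2\fp$. There are two cases.
\begin{itemize}
\item \emph{$\fz\cong V_1$.} Then $\dim\fp=5$ and $\fg/\fp\cong V_1$. So $\fg=\fg_2$ and $Y\cong V_1$. Since $\fp$ is perfect, it acts on $Y$ through $\fsl(Y)$, with kernel $\fz$.
\item \emph{$\fs$ acts trivially on $\fz$.} By Lemma \ref{lemConil}(2), only the $V_i$ with $i$ even occur in $\fg/\fp$. So $\dim\fg/\fp\geqslant3$, and $\fp=\fs\times\fz$ with $\dim\fz\leqslant1$. Now $\Lambda^2\fp$ is a sum of copies of $V_2$, killed by $\fz$. Hence $Y\cong V_2$ and $\dim\fg/\fg_2\leqslant1$. The $\fs$-linear map $\Lambda^2Y\to\fg/\fg_2$ induced by the bracket is zero, since $\Lambda^2Y\cong V_2$.
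\end{itemize}
In both cases $[\fg_2,\fg_2]\subseteq\fg_2$, the kernel of the action of $\fp$ on $Y$ is $\fz$, and $Y$ carries a nondegenerate $\fp$-invariant bilinear form $\omega$.

For $\xi\in\fp^*$, define $T_\xi:Y\to\fp$ by $T_\xi(y)=(\id\otimes\xi)\delta(y)$. For $y,y'\in\fg_2$, the left side of \eqref{eqCocycle} lies in $\fp\otimes\fp$. Reduce \eqref{eqCocycle} modulo $\fp\otimes\fg_2$ and apply $\xi$ to the second factor. We get
\[
T_\xi(y)\cdot y'=T_\xi(y')\cdot y\quad\text{in }Y.
\]
So the trilinear form $B_\xi(y,y',y'')=\omega(T_\xi(y)\cdot y',y'')$ is symmetric in its first two arguments.

If $Y\cong V_2$, then $\omega$ is symmetric and $B_\xi$ is skew in its last two arguments. Hence $B_\xi=0$. If $Y\cong V_1$, then $\omega$ is skew and $B_\xi$ is totally symmetric. Then $\xi\mapsto B_\xi$ is an $\fs$-linear map from $\fp^*\cong V_2\oplus V_1$ to $S^3Y^*\cong V_3$, and again $B_\xi=0$. Therefore $T_\xi(Y)\subseteq\fz$ for all $\xi$, so $\delta$ embeds $Y$ in $\Lambda^2\fz$. This is impossible, since $\dim\Lambda^2\fz\leqslant1$.
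\end{proof}

\begin{proposition}\label{propSmall}
Let $H=Q(\fg)$ have GK-dimension $n$.
\begin{enumerate}
\item If $\kk$ has no quadratic extension and $n\leqslant7$, then $H$ is an IHOE of $\kk$.
\item If $n<\nu$, then $H$ is an IHOE of $U(P(H))$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A semisimple Lie algebra of dimension at most $7$ is a form of $\fsl_2^m$ with $m\leqslant2$. If $\kk$ has no quadratic extension, the Galois group cannot interchange two simple factors, and every form of $\fsl_2$ is split. So $\fd_{\sss}\cong\fsl_2(\kk)^m$ by Lemma \ref{lemHalf}, and Corollary \ref{corCriterion}(2) applies.

(2) We verify conditions (a) and (b) of Corollary \ref{corCriterion}. Note that $n\leqslant 7$.

\emph{Condition} (a). Suppose it fails. By Lemma \ref{lemLevi}, the radical $\fz$ of $\fp$ has a weight $\lambda:\fz\to\bar\kk$ on $(\fg/\fp)\otimes\bar\kk$ that is not $\kk$-valued. Let $d\geqslant2$ be the degree of the extension generated by its values. The $d$ Galois conjugates of $\lambda$ are weights, so $\dim\fg/\fp\geqslant d$. By Lemma \ref{lemConil}(2), $\lambda$ is a sum of weights of $\fz$ on $\fp\otimes\bar\kk$. The values of one of these generate an extension of degree $d'\geqslant2$. The zero weight also occurs, on $\fz/[\fz,\fz]$, so $\dim\fp\geqslant d'+1$. Thus
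\[
n\geqslant d+d'+1.
\]
If $\nu=8$ this gives $n\geqslant9$, and if $\nu=7$ it gives $n\geqslant7$. Both contradict $n<\nu$.

If $\nu=6$, then $n=5$, $d=d'=2$ and $\dim\fp=3$. So $\fp$ is solvable with two nonzero conjugate weights. Hence $\fp=\kk t\oplus X$, where $X=[\fp,\fp]$ is a two-dimensional abelian ideal on which $\ad t$ is invertible. The module $\fg/\fp$ is simple of dimension $2$, so it equals $\fg_2/\fp$ and embeds in $\Lambda^2\fp$. The ideal $X$ acts nilpotently, hence trivially, on this simple module. But $x\cdot(t\wedge x')=[x,t]\wedge x'$ for $x,x'\in X$, so the space of $X$-invariants in $\Lambda^2\fp$ is the line $\Lambda^2X$. This is a contradiction.

\emph{Condition} (b). The Lie algebra $\fp_{\sss}$ embeds in $\fd_{\sss}$. If $\kk$ has no quadratic extension, both are powers of $\fsl_2(\kk)$ as in (1), and (b) holds. Otherwise $n\leqslant5$, so $\dim\fd_{\sss}$ is $0$ or $3$ by Lemma \ref{lemHalf}. Then (b) is clear unless $\fd_{\sss}$ is a non-split form of $\fsl_2$.

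Such a form has no nonzero $\ad$-nilpotent element. So in this case $\fR=\fr\oplus\fg^*$ with $\fr=\fg\cap\fR$. We have $\fg=\fs\ltimes\fr$, where $\fs\cong\fd_{\sss}$ and $\dim\fr\leqslant2$. The annihilator of $\fr$ in $\fg^*$ is $\fR^\perp$, which commutes with $\fg^*\subseteq\fR$. This means that $\delta(\fg)\subseteq\Lambda^2\fr$. Since $\dim\Lambda^2\fr\leqslant1$, the action of $\fs$ on it is trivial, and \eqref{eqCocycle} gives $\delta(\fs)=\delta([\fs,\fs])=0$. Hence $\fs\subseteq\fp$ and $\fp_{\sss}\cong\fd_{\sss}$.
\end{proof}

\subsection{Twisted enveloping algebras}
Our examples use the well-known twists $\exp(r)$ supported on an abelian subalgebra (see \cite{Re}), with that subalgebra taken to be $\ad$-nilpotent.

Let $\fl$ be a Lie algebra, $\fa\subseteq\fl$ an abelian subalgebra of $\ad$-nilpotent elements, and $r\in\Lambda^2\fa$. Write $\ad r=[r,-]$ for the inner derivation of $U(\fl)\otimes U(\fl)$, and set
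\[
\Delta_r=\exp(\ad r)\circ\Delta .
\]

\begin{lemma}\label{lemTwist}
The map $\Delta_r$ is well defined, and it makes the algebra $U(\fl)$ a connected Hopf algebra $U_r(\fl)$ of GK-dimension $\dim\fl$. Moreover:
\begin{enumerate}
\item $P(U_r(\fl))=\{x\in\fl\mid x\cdot r=0\}$;
\item every Hopf subalgebra of $U_r(\fl)$ containing $\fa$ is $U(\fk)$ for a Lie subalgebra $\fk\supseteq\fa$ of $\fl$;
\item if $h\in\fl$ normalizes $\fa$, then $\Delta_r(h)=h\otimes1+1\otimes h-h\cdot r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\fl_i$ be the space of elements killed by all products of $i$ operators from $\ad\fa$. Then $\fa\subseteq\fl_1$ and $[\fl_i,\fl_j]\subseteq\fl_{i+j-1}$. Give $\fl_i\setminus\fl_{i-1}$ the degree $2i-1$. The induced filtration of $U(\fl)$ is admissible, and $\ad\fa$ lowers degree by $2$. For $a,b\in\fa$ we have
\[
[a\otimes b,u\otimes v]=[a,u]\otimes bv+ua\otimes[b,v].
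\]
So $\ad r$ lowers degree by $1$. Thus $\Delta_r$ is a well-defined filtered algebra map, with $\gr\Delta_r=\gr\Delta$. It is counital. Both $(\Delta_r\otimes\id)\Delta_r$ and $(\id\otimes\Delta_r)\Delta_r$ are equal to $\exp(\ad(r_{12}+r_{13}+r_{23}))(\Delta\otimes\id)\Delta$. So $U_r(\fl)$ is a bialgebra with an admissible filtration, which proves the first assertion.

(1) We have $\Delta_r^{\mathrm{op}}=\exp(-\ad r)\Delta$. If $u$ is primitive for $\Delta_r$, then $\exp(2\ad r)$ fixes $\Delta u$, and hence $[r,\Delta u]=0$. Thus $\Delta u=\Delta_ru$, so $u\in\fl$ and $u\cdot r=0$. The converse is clear.

(2) If $K\supseteq\fa$, then $K\otimes K$ is stable under $\ad r$. So $K$ is a sub-bialgebra of $U(\fl)$ for the usual coproduct as well.

(3) The element $[r,\Delta h]=-h\cdot r$ lies in $\Lambda^2\fa$ and so commutes with $r$.
\end{proof}

The idea of showing that a Hopf subalgebra of codimension $1$ must contain the tensor factors of a coproduct is taken from \cite[\S4]{HW}.

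\begin{proposition}\label{propNoHOE}
Suppose that $\fa\neq0$, that some $h\in\fl$ normalizes $\fa$ with $h\cdot r$ nondegenerate in $\Lambda^2\fa$, and that no subalgebra of codimension $1$ of $\fl$ contains $\fa$. Then $H=U_r(\fl)$ is not cocommutative and is not an HOE of any Hopf subalgebra.
\end{proposition}
\begin{proof}
By Lemma \ref{lemTwist}(3), $(\Delta_r-\Delta_r^{\mathrm{op}})(h)=-2h\cdot r\neq0$. Suppose $H$ is an HOE of $K$, so that $\GKdim K=\dim\fl-1$. By Lemma \ref{lemTwist}(2) and the hypothesis, there is $z\in\fa\setminus K$. The elements of $\fa$ are primitive. So Corollary \ref{corSub} and Proposition \ref{propHOE} give $\fa=(\fa\cap K)\oplus\kk z$ and $H=\bigoplus_iKz^i$. Write $h=\sum a_iz^i$ with $a_i\in K$, and
\[
-2h\cdot r=w+b\wedge z,\qquad w\in\Lambda^2(\fa\cap K),\quad b\in\fa\cap K.
\]
Then
\[
\sum_i(\Delta_r-\Delta_r^{\mathrm{op}})(a_i)\,(z\otimes1+1\otimes z)^i=w+b\otimes z-z\otimes b .
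\]
The elements $z^i\otimes z^j$ form a basis of the left $K\otimes K$-module $H\otimes H$. On the left side, $z\otimes1$ and $1\otimes z$ have the same coefficient. Hence $-1\otimes b=b\otimes1$, so $b=0$. This contradicts the nondegeneracy of $h\cdot r$.
\end{proof}

In the next two examples $\fl=\fl'\times\fz$, where $\fz$ is abelian and $\fl'$ is perfect with no quotient isomorphic to $\fsl_2(\kk)$. By Lemma \ref{lemLie}, every subalgebra of codimension $1$ of $\fl$ contains $\fl'$. So the last hypothesis of Proposition \ref{propNoHOE} holds as soon as $\fz\subseteq\fa$. We take $\fa$ to be the span of the vectors appearing in $r$.

\begin{example}\label{exEight}
Let $n\geqslant8$, and write $n=8+3a+b$ with $b\in\{0,1,2\}$. Let $\fl'=\fsl_3\ltimes(\kk^3)^{\oplus a}$, and let $\fz$ have a basis $z_1,\dots,z_b$. Put $e=e_{12}+e_{23}$, $e'=e_{13}$ and $h=e_{11}-e_{33}$. Then $[e,e']=0$, $[h,e]=e$ and $[h,e']=2e'$. Take
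\[
r=e\wedge e',\qquad r=e\wedge z_1,\qquad r=e\wedge z_1+e'\wedge z_2
\]
for $b=0,1,2$ respectively. Then $U_r(\fl)$ has GK-dimension $n$ and satisfies Proposition \ref{propNoHOE}.
\end{example}

\begin{example}\label{exQuadratic}
Let $L=\kk(\alpha)$ be a quadratic extension. Regard $\fl'=\fsl_2(L)$, with standard generators $e,h,f$, as a simple Lie algebra of dimension $6$ over $\kk$. Take either $\fz=0$ and $r=e\wedge\alpha e$, or $\fz=\kk z$ and $r=e\wedge z$, the exterior products being over $\kk$. Then $U_r(\fl)$ has GK-dimension $6$ or $7$ and satisfies Proposition \ref{propNoHOE}.
\end{example}

One more example is needed for the case $\nu=7$.

\begin{example}\label{exCubic}
Let $L=\kk(\alpha)$ be a cubic extension, and let $Y$ be a copy of $\Lambda^2_\kk L$. Let $t$ act on $L$ as multiplication by $\alpha$, and on $Y$ by the induced derivation. Form $\fg=\kk t\ltimes(L\oplus Y)$, with $L\oplus Y$ an abelian ideal. Let $\delta$ vanish on $\kk t\oplus L$ and identify $Y$ with $\Lambda^2L\subseteq\Lambda^2\fg$. Then $\fg$ is a conilpotent Lie bialgebra of dimension $7$, and $\fg/\fp\cong Y$. The eigenvalues of $t$ on $Y$ are the conjugates of $\tr_{L/\kk}(\alpha)-\alpha\notin\kk$. So (a) fails, and $Q(\fg)$ is not an IHOE of its primitive part.
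\end{example}

\subsection{The exact bounds}

\begin{theorem}\label{thmBounds}
The three assertions of Theorem \ref{thmB} hold.
\end{theorem}
\begin{proof}
Assertion (3) is Proposition \ref{propSmall}(1). Next, let $H$ be noncocommutative of GK-dimension less than $\nu'$. By Proposition \ref{propSmall}, $H$ is an IHOE of $\kk$ or of $U(P(H))$. Both are proper Hopf subalgebras, so $H$ is an HOE of some Hopf subalgebra. Together with Examples \ref{exEight} and \ref{exQuadratic}, this proves (2).

The algebras in these two examples are also counter-examples to Question \ref{queLZ}, since they differ from their primitive parts. With Example \ref{exCubic} they cover every $n\geqslant\nu$. Proposition \ref{propSmall}(2) completes the proof of (1).
\end{proof}

\begin{remark}\label{remIndependent}
Conditions (a) and (b) are independent, already in dimension $8$. The algebra $\UM(2,2)$ is an IHOE of $\kk$ with $\fp_{\sss}\cong\fsl_2(\kk)$, but it is not an IHOE of its primitive part \cite[\S4]{HW}. So it satisfies (b) and violates (a).

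On the other hand, let $N\geqslant3$, let $e\in\fsl_N$ be a nilpotent Jordan block, and take $r=e\wedge e^2$. Proposition \ref{propNoHOE} applies to $U_r(\fsl_N)$. By Lemma \ref{lemTwist}(1), $\fp$ consists of the $x$ that normalize $\kk e\oplus\kk e^2$ and act on it with trace zero. If $[x,e]=\beta e+\gamma e^2$, then $[x,e^2]=2\beta e^2+2\gamma e^3$, and the trace is $3\beta$. Hence $\fp$ is the Heisenberg algebra of strictly upper triangular matrices for $N=3$. For $N\geqslant4$ it is the centralizer of $e$, which is abelian. Since $\fp$ is nilpotent, (a) holds by Lemma \ref{lemConil}(2). So (b) fails.
\end{remark}

\section{Crossed products and extensions}\label{secCrossed}

A sequence of connected Hopf algebras $\kk\to K\to H\xrightarrow{\pi}J\to\kk$ is \emph{exact} if $K\subseteq H$, the map $\pi$ is onto with kernel $K^+H=HK^+$, and $K$ is the space of right coinvariants of $\pi$. Applying the antipode shows that $K$ is then also the space of left coinvariants. A crossed product $K^\tau\#_\sigma J$ of Hopf algebras gives such a sequence. Conversely, suppose an exact sequence admits a convolution invertible right $J$-comodule map $\chi:J\to H$ preserving the unit and the counit. Then $H\cong K^\tau\#_\sigma J$ for suitable data \cite[Lemma 3.1.14 and Proposition 3.1.12]{An}; see also \cite[\S5.1]{HW}.

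We call $H$ an \emph{iterated crossed product of enveloping algebras} if there is a chain $\kk=H_0\subset\dots\subset H_m=H$ in which each $H_i$ is a crossed product of $H_{i-1}$ and an enveloping algebra. Our negative result will hold for any other bracketing of the factors as well.

\subsection{Iterated crossed products of enveloping algebras}
Call a Lie sub-bialgebra \emph{normal} if it is an ideal of the Lie algebra.

\begin{lemma}\label{lemCleft}
If $\fk$ is normal in $\fg$, then $H=Q(\fg)$ is a crossed product of $K=Q(\fk)$ and $J=Q(\fg/\fk)$.
\end{lemma}
\begin{proof}
An admissible filtration of $\fg$ induces admissible filtrations of $\fk$ and $\fg/\fk$. Let $\pi:H\to J$ be the natural map. The kernel of $\gr\pi$ is generated by $\gr\fk$, so $\ker\pi=K^+H=HK^+$ by induction on the degree. Choose a filtered linear projection $p:\fg\to\fk$, and set
\[
\Psi=(S(p)\otimes\pi)\Delta:H\to K\otimes J.
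\]
This is a filtered map of right $J$-comodules. The map $\gr\Psi$ is the standard isomorphism $S(\gr\fg)\to S(\gr\fk)\otimes S(\gr(\fg/\fk))$, so $\Psi$ is bijective. As $\Psi(a)=a\otimes1$ for $a\in K$, the right coinvariants of $\pi$ are exactly $K$. The comodule map $\chi(b)=\Psi^{-1}(1\otimes b)$ preserves the unit and the counit. It is convolution invertible because $J$ is connected \cite[5.2.10]{Mo}.
\end{proof}

\begin{lemma}\label{lemFive}
If $1\leqslant\dim\fg\leqslant5$, then $\fg$ has a proper normal sub-bialgebra $\fk$ with $\fg/\fk$ cocommutative.
\end{lemma}
\begin{proof}
First note that a conilpotent Lie bialgebra $\fs$ is cocommutative if it has dimension at most $2$, or if it is simple of dimension $3$ as a Lie algebra. The first case is clear. In the second, $\delta(x)=x\cdot\rho$ for some $\rho\in\Lambda^2\fs\cong\fs$, by Whitehead's lemma. If $\rho\neq0$, then $\ker\delta$ is a line, and Lemma \ref{lemConil}(2) would give $\fs=\ker\delta$.

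Suppose that $\fd$ is solvable. Its nilradical contains $[\fd,\fd]$ and all $\ad$-nilpotent elements. If $\fg^*+[\fd,\fd]=\fd$, then $\fd$ would be nilpotent and generated by $\fg^*$, which is absurd. So some hyperplane contains $\fg^*+[\fd,\fd]$, and we take $\fk$ to be its intersection with $\fg$.

Otherwise $\dim\fd_{\sss}=3$ by Lemma \ref{lemHalf}. Let $\pi:\fd\to\fd_{\sss}$ be the projection and $\fr=\fg\cap\fR$, an ideal of $\fg$. We have $\pi(\fg)+\pi(\fg^*)=\fd_{\sss}$ and $\dim\pi(\fg^*)\leqslant1$. If this sum is direct, then $\fr\oplus\fg^*=\pi^{-1}(\pi(\fg^*))$ is a subalgebra. So $\fr$ is normal, and $\fg/\fr\cong\pi(\fg)$ is cocommutative by the first paragraph.

There remains the case $\pi(\fg)=\fd_{\sss}$. Here $\fg=\fs\ltimes\fr$, with $\fs$ simple of dimension $3$ and $\dim\fr\leqslant2$. The annihilator $\fr^0$ of $\fr$ in $\fg^*$ is $(\fg+\fR^\perp)\cap\fg^*$, which is a subalgebra. So $\fg/\fr$ is a conilpotent Lie bialgebra. It is cocommutative by the first paragraph, and thus $\delta(\fg)\subseteq\fg\wedge\fr$.
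\begin{itemize}
\item \emph{$\fr$ is abelian.} By \eqref{eqCocycle}, the induced map $\bar\delta:\fr\to(\fg\wedge\fr)/\Lambda^2\fr=\fs\otimes\fr$ is $\fs$-linear. If $\fs$ acts trivially on $\fr$, then $\bar\delta=0$, since $\fs\otimes\fr$ has no invariants. Otherwise $\fr$ is a simple $\fs$-module. The kernel of $\bar\delta$ is the space of invariants of the nilpotent coadjoint action of $\fr^0$ on $\fr$. It is nonzero by Engel's theorem, so again $\bar\delta=0$. Take $\fk=\fr$.
\item \emph{$\fr=\kk t\oplus\kk x$ with $[t,x]=x$.} Then $\fg=\fs\times\fr$. By Whitehead's lemma there is $\rho=a\wedge t+b\wedge x$, with $a,b\in\fs$, such that the cocycle $y\mapsto\delta(y)-y\cdot\rho$ vanishes on $\fs$. This cocycle maps $\fr$ into the $\fs$-invariants, which form the line $\kk\,t\wedge x$. So
\[
\delta(x)=(\alpha t-a)\wedge x,\qquad\delta(t)=(b+\beta t)\wedge x
\]
for some scalars $\alpha,\beta$. Since $\fg^*$ acts nilpotently on $\fg$, we must have $\alpha t-a=0$. Hence $a=0$, $\delta(x)=0$ and $\delta(\fg)\subseteq\fg\wedge x$. Take $\fk=\kk x$. \qedhere
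\end{itemize}
\end{proof}

\begin{theorem}\label{thmCrossed}
Every connected Hopf algebra of GK-dimension at most $5$ is an iterated crossed product of enveloping algebras. For each $n\geqslant6$, the connected Hopf algebra
\[
U_r(\fsl_2\times\fsl_2\times\kk^{n-6}),\qquad r=e_1\wedge e_2,
\]
of GK-dimension $n$ cannot be obtained from enveloping algebras by finitely many crossed products, with any bracketing. Here $e_i,h_i,f_i$ is the standard basis of the $i$th factor $\fsl_2$.
\end{theorem}
\begin{proof}
The first assertion follows by induction from Lemmas \ref{lemCleft} and \ref{lemFive}.

For the second, let $\fl=\fsl_2\times\fsl_2$ and $T=U_r(\fl)$. We claim that if $\kk\to K\to H\xrightarrow{\pi}J\to\kk$ is exact and $T\subseteq H$, then $T$ embeds in $K$ or in $J$. Suppose $\pi|_T$ is not injective. Then $\pi$ kills a nonzero primitive element of $T$ \cite[5.3.1]{Mo}, and this element lies in $\fl$ by Lemma \ref{lemTwist}(1). So the ideal $\fl\cap\ker\pi$ contains one of the two factors.

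Put $u_1=h_1+2e_1e_2$ and $u_2=h_2-2e_1e_2$. Lemma \ref{lemTwist}(3) gives
\[
\Delta_ru_1=u_1\otimes1+1\otimes u_1+4e_2\otimes e_1,\qquad
\Delta_ru_2=u_2\otimes1+1\otimes u_2-4e_1\otimes e_2 .
\]
If $\pi$ kills the first factor, then $u_1$ is right coinvariant. It is therefore also left coinvariant, which forces $\pi(e_2)=0$. If $\pi$ kills the second factor, then $u_2$ shows in the same way that $\pi(e_1)=0$. In either case $\pi(\fl)=0$. So $\pi$ is trivial on $T$, and $T\subseteq K$. This proves the claim.

If an iterated crossed product contained $T$, induction on the number of factors would embed $T$ in an enveloping algebra. This is impossible, since $T$ is not cocommutative.
\end{proof}

\subsection{Extensions of iterated Hopf Ore extensions}
Yu and Zhou ask whether the middle term of an exact sequence is an IHOE of $\kk$ whenever the two outer terms are \cite[Question 1.2]{YZ}. The following example shows that it need not be. A related construction in positive characteristic, based on a parabolic subalgebra of $\fsl_3$, appears in \cite[Remark 3.12]{XH}.

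\begin{example}\label{exExtension}
Let $\fd=\fsl_3\otimes\kk[\epsilon]/(\epsilon^2)$, with the invariant form
\[
(x+\epsilon y,\,x'+\epsilon y')=\tr(xy'+yx').
\]
Let $\fb_\pm$ be the two triangular Borel subalgebras of $\fsl_3$, with nilradicals $\fn_\pm$. Then
\[
\fg=\fb_+\oplus\epsilon\fn_+,\qquad\fg^*=\fn_-\oplus\epsilon\fb_-
\]
are complementary isotropic subalgebras, and $\fg^*$ is nilpotent. So $H=Q(\fg)$ is a connected Hopf algebra of GK-dimension $8$.

The ideal $\fk=\epsilon\fn_+$ of $\fg$ is normal, because $\fk\oplus\fg^*=\fn_-\oplus\epsilon\fsl_3$ is a subalgebra of $\fd$. This subalgebra is nilpotent, so there is a complete flag from $\fg^*$ to it, and $K=Q(\fk)$ is an IHOE of $\kk$. The dual of $\fg/\fk$ is the abelian Lie algebra $\epsilon\fb_-$. Hence $Q(\fg/\fk)=U(\fb_+)$, which is also an IHOE of $\kk$. Lemma \ref{lemCleft} gives an exact sequence
\[
\kk\to K\to H\to U(\fb_+)\to\kk .
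\]
But $\fd$ is perfect and $\fd_{\sss}\cong\fsl_3$. By Corollary \ref{corCriterion}(3), $H$ is not an HOE of any Hopf subalgebra. If $\kk$ has no quadratic extension, Theorem \ref{thmB}(3) shows that the question has no counter-example of smaller GK-dimension.
\end{example}

\begin{thebibliography}{BOZZ}

\bibitem[Am]{Am} R.~K. Amayo, \emph{Quasi-ideals of Lie algebras II}, Proc. London Math. Soc. (3) \textbf{33} (1976), 37--64.

\bibitem[An]{An} N. Andruskiewitsch, \emph{Notes on extensions of Hopf algebras}, Canad. J. Math. \textbf{48} (1996), 3--42.

\bibitem[BTV]{BTV} K. Bowman, D.~A. Towers and V.~R. Varea, \emph{On flags and maximal chains of lower modular subalgebras of Lie algebras}, J. Lie Theory \textbf{17} (2007), 605--616.

\bibitem[BOZZ]{BOZZ} K.~A. Brown, S. O'Hagan, J.~J. Zhang and G. Zhuang, \emph{Connected Hopf algebras and iterated Ore extensions}, J. Pure Appl. Algebra \textbf{219} (2015), 2405--2433.

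\bibitem[Dr]{Dr} V.~G. Drinfeld, \emph{Quantum groups}, Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem[EE]{EE} B. Enriquez and P. Etingof, \emph{On the invertibility of quantization functors}, J. Algebra \textbf{289} (2005), 321--345; arXiv:math/0306212.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. (N.S.) \textbf{4} (1998), 213--231; arXiv:q-alg/9701038.

\bibitem[Ga]{Ga} F. Gavarini, \emph{The crystal duality principle: from Hopf algebras to geometrical symmetries}, J. Algebra \textbf{285} (2005), 399--437.

\bibitem[Hu]{Hu} M. Hu, doctoral thesis, 2026 (as cited in \cite{YZ}).

\bibitem[HW]{HW} M. Hu and Q. Wu, \emph{Connected Hopf algebras that are not Hopf Ore extensions of enveloping algebras}, arXiv:2511.22203.

\bibitem[LZ]{LZ} C.-C. Li and G.-S. Zhou, \emph{The structure of connected (graded) Hopf algebras revisited}, J. Algebra \textbf{610} (2022), 684--702.

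\bibitem[MR]{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[Re]{Re} N. Reshetikhin, \emph{Multiparameter quantum groups and twisted quasitriangular Hopf algebras}, Lett. Math. Phys. \textbf{20} (1990), 331--335.

\bibitem[WZZ]{WZZ} D.-G. Wang, J.~J. Zhang and G. Zhuang, \emph{Connected Hopf algebras of Gelfand--Kirillov dimension four}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5597--5632.

\bibitem[XH]{XH} R. Xiong and N. Hu, \emph{Hopf quotients of iterated Hopf Ore extensions and prime-index towers}, arXiv:2612.12988.

\bibitem[YZ]{YZ} B.-F. Yu and G.-S. Zhou, \emph{The structure of iterated Hopf Ore extensions}, arXiv:2607.28234.

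\bibitem[ZSL]{ZSL} G.-S. Zhou, Y. Shen and D.-M. Lu, \emph{The structure of connected (graded) Hopf algebras}, Adv. Math. \textbf{372} (2020), 107292.

\bibitem[Zh]{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand--Kirillov dimension}, J. London Math. Soc. (2) \textbf{87} (2013), 877--898.

\end{thebibliography}

\end{document}
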